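\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,hyperref}

\newcommand{\op}[1]{\operatorname{#1}}
\newcommand{\wt}[1]{\widetilde{#1}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\aaa}{\mathbb{A}}
\newcommand{\ff}{\mathbb{F}_2}
\newcommand{\Ch}{\op{Ch}}
\newcommand{\Sq}{\op{Sq}}
\newcommand{\Spc}{\op{Spc}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\hJ}{\widehat{J}}
\newcommand{\tM}{\wt{M}_{\alpha,Y}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\row}{\rightarrow}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
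\newtheorem{exa}[prop]{Example}
\newtheorem{rem}[prop]{Remark}
\newtheorem{que}[prop]{Question}

\begin{document}

\title{Closed points of the Balmer spectrum of Voevodsky motives}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify the closed points of the Balmer spectrum of $\op{DM}_{gm}(k;\ff)$ at which Chow motives are Schur-finite, a condition satisfied everywhere outside the supports of phantom Chow motives. These points correspond to {\it saturated} adequate equivalence relations on algebraic cycles. We prove that a Schur-finite point is closed exactly when it is of a {\it boundary type}, and that Vishik's pure symbol invariants do not separate arbitrary points. The main tool, which needs no finiteness assumption, is that the weight complex functor modulo any Steenrod-stable equivalence relation is an isotropic realisation controlled by pure symbols.
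\end{abstract}

\section{Introduction}

Let $k$ be a field of characteristic zero. The Balmer spectrum \cite{Bal1} of the Voevodsky category $\cT=\op{DM}_{gm}(k;\ff)$ classifies geometric motives up to cones, summands and tensor multiples. Such spectra have been computed for subcategories of Artin motives \cite{BG}, of Tate and Artin--Tate motives (see \cite{SS}) and of motives of real quadrics \cite{Sch}. For $\cT$ itself, the first problem is to find the closed points, since every point specialises to one of them. Vishik attached an {\it isotropic point} $\fa_F$ to each field extension $F/k$ \cite{V2} and proved that it is closed \cite{V4}. There must be other closed points, because isotropic realisations are not jointly conservative \cite[Example 2.13]{V1}. Over an algebraically closed field there is only one isotropic point.

In \cite{V4}, two sets of pure symbols $\cG(\fa)$ and $\cH(\fa)$ are assigned to every point $\fa$, and $\fa$ is said to be of a {\it boundary type} when they are disjoint. That article ends with two questions. The first is whether $\cG$ and $\cH$ separate points. The second is whether being closed is equivalent to being of a boundary type.

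We approach closed points through equivalence relations on cycles. An adequate equivalence relation $J$ on Chow groups mod $2$ gives a category of pure motives $\cC_J$ and a weight complex functor $t_J:\cT\row K^b(\cC_J)$. Suppose that $J$ is stable under Steenrod operations. We show that $t_J$ is then the extension of scalars to a $J$-isotropic version of Milnor's K-theory. Consequently, the image of $\Spc(K^b(\cC_J))$ in $\Spc(\cT)$ is closed and is cut out by pure symbols - Theorem \ref{closed-set}. For numerical equivalence this is Vishik's theorem that $\fa_k$ is closed. It applies equally to homological and to rational equivalence.

Conversely, a closed point $\fb$ determines a relation $J_{\fb}$. Call a point {\it Schur-finite} if it contains a non-trivial Schur power of every Chow motive. This holds for every point which contains the Chow motives with zero \'etale cohomology. Our main result is that $\fb\mapsto J_{\fb}$ is a bijection from the Schur-finite closed points to the Schur-finite {\it saturated} relations, with an explicit inverse - Theorem \ref{classification}. In particular, each prime ideal of objects in the category of homological motives gives its own closed point - Corollary \ref{homological}. The isotropic points are among these. This is a counterpart, for varieties of all dimensions, of the description of closed points by subgroups in \cite{BG}.

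We then turn to the two questions. A Schur-finite point is closed if and only if it is of a boundary type, and in this case no other point has the same invariants - Theorem \ref{boundary}. On the other hand, over every $k$ there are two distinct points with the same $\cG$ and $\cH$ - Theorem \ref{no-separation}. So the first question is settled completely, and the second is settled for Schur-finite points. We know no point which is not Schur-finite, but we do not prove that there is none.

The geometric starting point is the method of \cite{V2}, which uses the Brown--Peterson projector and deformation to the normal cone to turn a cycle into a top Chern class, together with the principle of \cite{V3} that isotropy is controlled by symbols. We extend both to any stable $J$, and prove a moving theorem relative to a boundary - Theorem \ref{moving}. Applied to toric varieties, this theorem gives the vanishing of the higher Chow groups with coefficients in isotropic Milnor's K-theory. The latter theory turns out to resemble the tropical K-theory of Mikami \cite{Mi}.

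The article is organised as follows. In Section \ref{two} we introduce negligible varieties and prove the moving theorem. In Section \ref{three} we identify the weight complex functor. Section \ref{four} contains the classification of closed points, and Section \ref{five} treats the invariants $\cG$ and $\cH$.

\section{Negligible varieties}
\label{two}

\subsection{Notation and known results}

We write $\Ch=\op{CH}/2$ and $k_*=K^M_*/2$. The category of Chow motives with $\ff$-coefficients is $\cC\subset\cT$, and $T$ is the unit. The symbol $\la-\ra$ denotes the thick tensor ideal generated by objects, or the tensor ideal generated by morphisms. The annihilator of an object $M$ is $M^{\perp}$, and $\op{supp}(M)$ is the closed set of primes not containing $M$.

The specialisations of a prime $\fa$ are the primes contained in it. A thick tensor ideal disjoint from a multiplicative class of objects lies in a prime disjoint from that class \cite[Lemma 2.2]{Bal1}. As our categories are rigid, their thick tensor ideals are radical. Hence
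\begin{equation}
\label{perp}
M^{\perp}\subset\fa\ \Leftrightarrow\ \text{some closed specialisation of $\fa$ does not contain $M$}.
\end{equation}
In particular, each object of a closed point is annihilated by an object outside it.

A {\it relation} is a proper tensor ideal $J$ of morphisms of $\cC$. Equivalently, it is a family of graded subgroups $J(W)\subset\Ch(W)$, for smooth projective $W$, preserved by all correspondences, with $1\notin J(\op{Spec}k)$. It is {\it stable} if it is preserved by the Steenrod operations $\Sq^i:\Ch^*\row\Ch^{*+i}$ \cite{Br}. The total operation $\Sq$ is a ring automorphism commuting with pull-backs, and $\Sq(-)\cdot c(T_W)^{-1}$ commutes with push-forwards (Riemann--Roch).

Let $\cC_J$ be the idempotent completion of $\cC/J$. The weight complex functor $t:\cT\row K^b(\cC)$ is conservative and tensor \cite{Bo,So,Ao}. Let $t_J$ be its composite with $K^b(\cC)\row K^b(\cC_J)$, and put
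$$
Z_J=\op{Im}\big(\Spc(K^b(\cC_J))\row\Spc(\cT)\big).
$$

Let $E/k$ be finitely generated, $\alpha\in k_n(E)$ a pure symbol with $n>0$, $Q_{\alpha}$ its Pfister quadric, and $d=2^{n-1}-1$. We use the following facts from \cite[Section 2]{V4}.
\begin{itemize}
\item[(V1)] The {\it reduced Rost motive} $\wt{M}_{\alpha}$ is obtained from a summand of $M(Q_{\alpha})$ by removing the two cells $T$ and $T(d)[2d]$. It annihilates $M(Q_{\alpha})$. It is a finite extension of twists and shifts of the homotopy module $R_{\alpha}=k_*/\op{Ker}(\cdot\alpha)$.
\item[(V2)] It extends to an object $\wt{M}_{\alpha/Y}$, self-dual up to twist and shift, over a smooth model $\pi:Y\row\op{Spec}k$ of $E$. Up to shift, this is the cone of a map $\wt{\mathcal X}(d)[2d+1]\row\wt{\mathcal X}$, where $\wt{\mathcal X}$ is the reduced motive of the \v{C}ech nerve of the Pfister fibration.
\item[(V3)] The ideal generated by $\tM=\pi_{\#}\wt{M}_{\alpha/Y}$ is independent of $Y$. It contains the fiber of $\wt{M}_{\alpha/Y}$ at any rational point of $Y$.
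\end{itemize}
For the symbol $\alpha=1$ one takes $Q_{\alpha}=\emptyset$ and $\wt{M}_{\alpha}=\op{Cone}(\tau:T(-1)\row T)$. Vishik's invariants are
$$
\cG(\fa)=\{(E,\alpha)\,|\,\tM^{\perp}\subset\fa\},\qquad \cH(\fa)=\{(E,\alpha)\,|\,\tM\in\fa\}.
$$
Their union is the set of all pure symbols.

\subsection{Generic sections and pure symbols}

Until the end of Section \ref{three}, we fix a stable relation $J$. Put $\Omega=k(t_1,t_2,\ldots)$. Chow groups do not change under purely transcendental extensions, so $\Ch(W_{\Omega})=\Ch(W)$ for $W/k$. Any finite amount of data over $\Omega$ is defined over some $K=k(t_1,\ldots,t_n)$. We call the remaining variables {\it fresh}, and a linear combination with distinct fresh coefficients {\it generic}.

For smooth projective $V/\Omega$, let $\hJ(V)$ consist of the classes which are sent into $J(W)$ by every correspondence from $V$ to $W_{\Omega}$, for every smooth projective $W/k$. This is a relation over $\Omega$, and $\hJ(W_{\Omega})=J(W)$. It is stable: given a correspondence $c$, choose $c'$ with $\Sq(c')\,c(T_V)^{-1}=c$; then $c_*(\Sq z)=\Sq(c'_*z)$.

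\begin{defi}
A projective $\Omega$-scheme $X$ is {\it negligible} if the image of $\Ch(X\times W_{\Omega})\row\Ch(W)$ lies in $J(W)$, for every smooth projective $W/k$. A finitely generated field $L/\Omega$ is {\it negligible} if some negligible $X$ has a zero-cycle of odd degree over $L$. A point is {\it negligible} if its residue field is.
\end{defi}

The image in this definition is spanned by the classes of those points over which $X$ has a zero-cycle of odd degree. So $X$ is negligible if and only if all its points are, and classes of negligible points lie in $\hJ$. If the generic point of a smooth connected variety is negligible, then so is every point, by specialisation of zero-cycles. The field $\Omega$ is not negligible. When $J$ is numerical equivalence, negligible means anisotropic.

For a section $s$ of a vector bundle $\mathcal E$, let $Z(s)$ be its zero scheme and $z(s)\in\Ch(Z(s))$ its localised top Chern class \cite[14.1]{Fu}. Twisting $\mathcal E$ by the square of a line bundle does not change its Chern classes in $\Ch$.

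\begin{lem}
\label{generic}
Let $\mathcal E$ be a bundle on a projective $\Omega$-scheme $B$, such that $c_{top}(\mathcal E_V)\in\hJ(V)$ for every smooth projective $V\row B$. Let $\Delta\subset B$ be closed and $s_0,\ldots,s_r$ be sections. Suppose that $Z(s_0)\cap\Delta$ is negligible, and that $s_1,\ldots,s_r$ vanish on $\Delta$ and generate $\mathcal E$ outside $\Delta$. Then $Z(s_0+\sum u_is_i)$ is negligible, for fresh variables $u_i$.
\end{lem}

\begin{proof}
Work over a field of definition $K$, and let $\mathcal Z\subset B\times\aaa^r$ be the total zero scheme. Our scheme is its generic fiber over $\aaa^r$, so it suffices to study the push-forward $\Ch(W\times\mathcal Z)\row\Ch(W\times\aaa^r_K)=\Ch(W)$. Over $B\setminus\Delta$, the scheme $\mathcal Z$ is an affine space bundle, cut out transversally. By localisation and homotopy invariance, $\Ch(W\times\mathcal Z)$ is spanned by classes supported over $Z(s_0)\cap\Delta$, and by the localised top Chern classes of cycles $\gamma\times\aaa^r$ with $\gamma\in\Ch(W\times B)$. The former map into $J(W)$. The latter map to $\op{pr}_{W*}(c_{top}(\mathcal E)\cap\gamma)$. This also lies in $J(W)$, since by resolution of singularities $\gamma$ is a sum of push-forwards from varieties $W\times V$, with $V\row B$ smooth projective.
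\end{proof}

For example, a generic section of the square of a very ample line bundle has negligible zero scheme.

Call a pure symbol $(E,\alpha)$ of positive degree {\it $J$-admissible} if $E/k$ is purely transcendental and the image of $\Ch(Q_{\alpha}\times W_E)\row\Ch(W)$ lies in $J(W)$ for all $W$. Identifying $E$ with $k(t_1,\ldots,t_n)$, this says that $Q_{\alpha}$ is negligible over $\Omega$. We use the same word for the resulting symbols over $\Omega$. The next statement is a version of the main theorem of \cite{V3} which keeps track of cycles of all dimensions.

\begin{prop}
\label{symbols}
For each negligible $X$, some admissible symbol vanishes at all points of $X$.
\end{prop}

\begin{proof}
Embed $X$ in $\pp^N$, $N>0$, as an intersection of quadrics, and let $q$ be a generic combination of their equations. By Lemma \ref{generic}, the quadric $q=0$ is negligible. So $q$ is anisotropic, and after scaling $q=\la 1,c_1,\ldots,c_N\ra$. We will embed $q$ in a Pfister form with negligible quadric, one coefficient at a time, starting from the form $\la 1\ra$.

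Suppose that $q'\perp\la c\ra\subset q$ and that $\varphi=q'\perp r$ is a Pfister form with negligible quadric. Put $x=c-r(u)$, where $u$ is a vector of fresh variables. Then $r\perp\la x\ra$ represents $c$, so $\varphi\otimes\la 1,x\ra$ contains $q'\perp\la c\ra$. This Pfister form is isotropic over the same fields as its neighbour $\varphi\perp\la x\ra$. It remains to show that the quadric of the neighbour is negligible.

As in Lemma \ref{generic}, consider its total space over the affine space with coordinates $u$. The locus where the last coordinate vanishes maps to the quadric of $\varphi$. The complement is $q'(y)+r(y')-r(u)+c=0$, which in suitable coordinates is
$$
q'(y)+c+a_1b_1+\ldots+a_mb_m=0.
$$
Let $A_j$ be its closed subset $a_1=\ldots=a_j=0$. Then $A_m$ maps to the quadric of $q$. For $j<m$, the scheme $A_j$ is integral, $A_j\setminus A_{j+1}$ is open in an affine space, and $A_{j+1}$ is a principal divisor in $A_j$. Thus, apart from cycles lying over negligible schemes, only the cycles $\gamma\times[\text{total space}]$, with $\gamma\in\Ch(W)$, remain. They push forward to zero, because a quadric has positive dimension or degree $2$.
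\end{proof}

\subsection{A moving theorem}

Let $Y/\Omega$ be smooth, projective and equidimensional. The following construction comes from \cite[Section 4]{V2}.

\begin{lem}
\label{top-chern}
Let $V_0\row Y$ be a morphism from an equidimensional smooth projective variety, with class $e\in\Ch(Y)$. Let $I(e)\subset\Ch(Y)$ be the ideal generated by the values of all Steenrod operations on $e$. Then there are a smooth projective $B\row Y$, a bundle $\mathcal E$ on $B$ with a section $s$, and a $Y$-morphism $Z(s)\row V_0$, such that $z(s)$ pushes forward to $[V_0]$ and $c_{top}(\mathcal E)\in I(e)\Ch(B)$.
\end{lem}

\begin{proof}
Apply the Brown--Peterson projector to $[V_0\row Y]$ in $2$-local algebraic cobordism. By Riemann--Roch, the result is pushed forward from a class on $V_0$ whose image in $\Ch(V_0)$ is $1$. Its Landweber--Novikov operations, read in $\Ch(Y)$, are Steenrod operations applied to $e$: see the proof of \cite[Proposition 4.3]{V2}. After multiplying by an odd integer and reducing mod $2$, we obtain a smooth projective $V\row V_0$, of dimension $\dim V_0$, with the following properties. The class $[V]$ maps to $[V_0]$, and every polynomial in the Chern classes of $T_V$ pushes forward into $I(e)$.

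Choose a very ample square $H$ on $V$ with $T_V\otimes H$ globally generated. We get an embedding $V\subset\op{Gr}\times\pp^N$, under which the tautological quotient bundle $\mathcal Q$ restricts to $T_V\otimes H$. Choose $2^m>\dim V$ and put
$$
Y_1=Y\times\op{Gr}\times\pp^N\times\pp^{2^m\dim V},\qquad \mathcal N=T_{Y\times\op{Gr}\times\pp^N}\oplus\mathcal Q^{\oplus(2^m-1)}.
$$
Embed $V$ in $Y_1$, using a constant map to the last factor. The K\"unneth components of $[V]\in\Ch(Y_1)$ are push-forwards of polynomials in the Chern classes of $T_V$, so $[V]\in I(e)\Ch(Y_1)$. Since $c(T_V)^{2^m}=1$, the bundle $\mathcal N|_V$ has the same rank $n$ and the same Chern classes as the normal bundle of $V$.

Let $B$ be the blow-up of $Y_1\times\pp^1$ along $V\times 0$, with exceptional divisor $P$. Take $\mathcal E=\mathcal O(P)\oplus\mathcal N(-P)$, and let $s$ be the canonical section of the first summand. Then $Z(s)=P$, and $z(s)=c_n(\mathcal N(-P)|_P)$ is the top Chern class of the excess bundle. It pushes forward to $[V]$, and its image in $\Ch(B)$ is the pull-back of $[V\times 0]$ \cite[6.7]{Fu}.
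\end{proof}

Let $D\subset Y$ be closed. We say that a projective $Y$-scheme $V$ is {\it bounded} if $V_D=V\times_YD$ is negligible. Put
$$
\Ch^{\flat}(Y,D)=\mathop{\op{colim}}_{V\text{ bounded}}\ \Ch(V)/(\text{classes of negligible points}),
$$
the colimit being taken along push-forwards over $Y$.

\begin{thm}
\label{moving}
The map $\Ch^{\flat}(Y,D)\row\Ch(Y)/\hJ$ is injective. Its image contains every class whose pull-back to each smooth projective $V\row D$ lies in $\hJ(V)$.
\end{thm}

\begin{proof}
Let $e$ be a homogeneous class as in the second assertion. Represent it by some $V_0\row Y$ and apply Lemma \ref{top-chern}. Twist $\mathcal E$ by a square so that it is globally generated, and take a generic section $s'$. Then $z(s')$ pushes forward to $e$. Since $\hJ$ is stable, Lemma \ref{generic} applies to $B_D$, and shows that $Z(s')$ is bounded.

A homogeneous element of the kernel has the form $[V_0]$, with $V_0$ smooth and bounded and $e\in\hJ(Y)$. Apply Lemma \ref{top-chern} again. Now $P=Z(s)$ is bounded, our element equals $z(s)$, and $c_{top}(\mathcal E)\in\hJ(B)$. In $B\times\pp^1$ put
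$$
\Delta=(B_D\times\pp^1)\cup(B\times 0).
$$
Choose the square $L$ of a very ample bundle such that $\mathcal I_{\Delta}\otimes\mathcal E\otimes L$ is generated by sections $s_1,\ldots,s_r$. Let $h$ be a generic section of $L$, and put $\mathbf s=hs+\sum u_is_i$, with fresh $u_i$. On $\Delta$, the zeros of $\mathbf s$ lie in $Z(h)\cup(P\times\pp^1)$. As $Z(h)$ and $P_D$ are negligible, $Z(\mathbf s)$ is bounded.

The localised top Chern classes of $\mathbf s|_{B\times 0}$ and $\mathbf s|_{B\times\infty}$ are the intersections of $z(\mathbf s)$ with two linearly equivalent divisors. So they agree in $\Ch(Z(\mathbf s))$. The first is $z(hs)$, which differs from $z(s)$ by a class supported on $Z(h)$. The second lives on a negligible scheme, by Lemma \ref{generic} for the pair $B_D\subset B$. Hence $z(s)=0$ in $\Ch^{\flat}(Y,D)$.
\end{proof}

Taking $D=\emptyset$, we see that $\hJ(Y)$ is spanned by the classes of negligible points.

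\section{The weight complex as an isotropic realisation}
\label{three}

\subsection{Isotropic Milnor's K-theory}

The admissible symbols over $\Omega$ are directed by divisibility. Indeed, apply Proposition \ref{symbols} to $Q_{\alpha}\sqcup Q_{\beta}$, and recall that a pure symbol which vanishes over $\Omega(Q_{\alpha})$ is divisible by $\alpha$ \cite{EKM}. Thus we get a Rost cycle module \cite{Ro} over $\Omega$,
$$
R=\op{colim}_{\alpha}R_{\alpha},
$$
which is a quotient ring of $k_*$. By Proposition \ref{symbols}, $R(L)=0$ if and only if $L$ is negligible. Otherwise $R_0(L)=\ff$.

We have $R_n(\Omega)=0$ for $n>0$. Indeed, $\{a,u^2-a\}=0$ for $a\in\Omega^*$ and a fresh variable $u$. The symbol $\{u^2-a\}$ is admissible, since the total space $y^2=u^2-a$ is isomorphic to $\mathbb G_m$ and has degree $2$ over the $u$-line. In particular $\{-1\}=0$ in $R$, so symbols in $R$ are alternating.

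For smooth $V$, the Zariski cohomology $H^i(V,R_n)$ of the sheaf of unramified elements is computed by the Rost complex. So it does not change if we remove a closed set of negligible points. It has pull-backs, proper push-forwards and an action of $\Ch$, satisfying the projection formula \cite{Ro,Deg}. The sheaf $R_n$ is a quotient of the Milnor K-sheaf, so it is locally generated by symbols of units \cite{Ke}.

\begin{thm}
\label{vanishing}
For smooth projective $W/\Omega$, we have $H^n(W,R_n)=\Ch^n(W)/\hJ$, and $H^i(W,R_n)=0$ for $i\neq n$.
\end{thm}

The first assertion is Theorem \ref{moving} with $D=\emptyset$, and the case $i>n$ is trivial. The remaining case occupies the rest of this subsection.

Let $Y$ be a smooth projective split toric variety with character lattice $\mathsf M$. Let $U=Y\setminus D$ be the open subset given by a subfan $\Sigma$. The orbit $O_{\sigma}$ of a cone $\sigma$ has character lattice $\sigma^{\perp}\subset\mathsf M$.

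\begin{lem}
\label{natural}
Let $n>i$. Suppose that classes $\gamma_V\in H^i(V,R_n)$ are given for all bounded smooth $V\row Y$, compatibly with pull-backs along $Y$-morphisms. Then they all vanish.
\end{lem}

\begin{proof}
Fix a connected bounded smooth $W\row Y$. For a smooth $V\row W\times Y$, bounded with respect to $W\times D$, let $\lambda(V)\in H^*(W,R_*)$ be the push-forward of $\gamma_V$. Extend $\lambda$ to integral bounded schemes by resolving them. By the projection formula, $\lambda$ is independent of the resolution, respects push-forwards of cycles, and kills divisors of functions. It kills negligible points too. So it is a homomorphism on $\Ch^{\flat}(W\times Y,W\times D)$. Its value on the graph $\Gamma$ of $W\row Y$ is $\gamma_W$.

The variety $Y$ and the irreducible components $D'$ of $D$ are smooth, and their motives are sums of Tate motives. Hence $\Ch(W\times D')/\hJ=(\Ch(W)/\hJ)\otimes\Ch(D')$, and similarly for $Y$. The restriction of $[\Gamma]$ to $W\times D'$ has negligible support. Therefore
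$$
[\Gamma]\equiv\sum\phi_j\times e_j\pmod{\hJ},
$$
where $\phi_j\in\Ch(W)$ and each $e_j\in\Ch(Y)$ restricts to zero on all $D'$. By Theorem \ref{moving}, $e_j$ is represented by a bounded smooth $V_j\row Y$, and the equality $[\Gamma]=\sum\phi_j\times[V_j]$ holds in $\Ch^{\flat}(W\times Y,W\times D)$. So $\gamma_W=\sum\phi_j\cdot\int_{V_j}\gamma_{V_j}$. The integrals lie in $R_{n-i}(\Omega)=0$.
\end{proof}

To construct such families of classes, consider the following statement.
\begin{itemize}
\item[$(T_n)$] For any finitely generated $L/\Omega$, an element of $R_n(L)$ vanishes if all its $n$-fold iterated residues along divisorial valuations vanish.
\end{itemize}
A point $y\in Y(L)$ is {\it bounded} if it is the generic point of a bounded model of $L$. This property passes to field extensions and to specialisations along divisorial valuations. If $L$ is not negligible, such a point lies in $U$. We call $\omega\in\Lambda^*(\mathsf M/2)$ {\it null on a cone} $\sigma$ if it belongs to the ideal generated by $\sigma^{\perp}$.

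\begin{lem}
\label{null}
Assume $(T_m)$. Let $\sigma\in\Sigma$, let $y\in O_{\sigma}(L)$ be bounded, and let $\eta\in\Lambda^m(\sigma^{\perp}/2)$ be null on all cones of $\Sigma$ containing $\sigma$. Then $\eta(y)=0$ in $R_m(L)$.
\end{lem}

\begin{proof}
An $m$-fold residue is given by a valuation of rank $m$, whose residue field we may assume is not negligible. Its center then lies in $O_{\sigma'}$, for some $\sigma'\in\Sigma$ containing $\sigma$. The characters in $\sigma'^{\perp}$ are units for this valuation. The residue of a symbol is the determinant of the values of its entries, so it vanishes if one of the entries is a unit.
\end{proof}

Now let $W$ be smooth, projective, connected and not negligible. Let $\bigcup D_l\subset W$ be a simple normal crossing divisor, and $g_1,\ldots,g_r$ be rational functions with $\op{div}(g_j)=\sum_l n_{jl}D_l$.

\begin{lem}
\label{toric}
There are $Y$ and $\Sigma$ as above, a bounded morphism $W\row Y$, distinct toric divisors $Y_l$ pulling back to $D_l$, and characters $\chi_j$ pulling back to $g_j$, such that:
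\begin{itemize}
\item[$(1)$] on $U$, $\op{div}(\chi_j)=\sum_l n_{jl}Y_l$;
\item[$(2)$] for every $y\in U$ there is $w\in W$ with $\{l\,|\,y\in Y_l\}=\{l\,|\,w\in D_l\}$;
\item[$(3)$] if $\omega$ is an $n$-form in the $\chi_j$ and all $n$-fold residues of $\omega(g)$ vanish, then $\omega$ is null on every cone of $\Sigma$.
\end{itemize}
\end{lem}

\begin{proof}
Map $W$ to a product $G$ of projective spaces so that each $\mathcal O(D_l)$ is the pull-back of a line bundle $\mathcal L_l$. Let $s_l$ be the canonical section of $\mathcal O(D_l)$. Then $\theta_j=g_j\prod s_l^{-n_{jl}}$ trivialises the pull-back of $\mathcal L'_j=\bigotimes\mathcal L_l^{-n_{jl}}$. Let $Y$ be the fiber product over $G$ of the projective completions of all $\mathcal L_l$ and $\mathcal L'_j$. The sections $s_l,\theta_j$ map $W$ into the invariant open set where all fiber coordinates are finite and the $\theta_j$ are non-zero. Define $Y_l$ by $s_l=0$, and put $\chi_j=\theta_j\prod s_l^{n_{jl}}$. Let $\Sigma$ consist of the faces of those $\sigma$ for which some non-negligible $w\in W$ maps to $O_{\sigma}$. Then $W$ is bounded and (1) holds. Statement (2) follows from normal crossings.

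For (3), take such a pair $\sigma,w$. The $\chi_j$ pair trivially with all rays of $\sigma$, except possibly the rays of those $Y_l$ for which $w\in D_l$. The value of $\omega$ on $n$ of these rays is the $n$-fold residue of $\omega(g)$ along the corresponding stratum through $w$. That stratum is smooth and contains $w$, so it is not negligible. Hence the value is zero in $\ff$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{vanishing}]
We may assume that $W$ is connected and not negligible. We may also replace it by a smooth blow-up, since this is injective on cohomology.

\smallskip\noindent
\underline{Case $i=0$}: We prove by induction on $n>0$ that $H^0(W,R_n)=0$ for all $W$. Together with $(T_{n-1})$ this implies $(T_n)$, and $(T_0)$ is trivial. So we may assume $(T_m)$ for $m<n$. Write an unramified element as $\omega(g)$ and apply Lemma \ref{toric}. Then $\omega$ is null on all cones of $\Sigma$.

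For $\sigma\in\Sigma$, complete a basis of $\sigma^{\perp}$ to a basis of $\mathsf M$ by characters $x_a$, and expand
\begin{equation}
\label{expand}
\omega=\sum_A x_A\wedge\omega_A,\qquad \omega_A\in\Lambda^{n-|A|}(\sigma^{\perp}/2).
\end{equation}
Each $\omega_A$ is null on the cones of $\Sigma$ containing $\sigma$. By Lemma \ref{null}, $\omega_A(y)=0$ for $A\neq\emptyset$ and every bounded $y\in O_{\sigma}(L)$. Put $\gamma(y)=\omega_{\emptyset}(y)$. This equals $\omega(u)$ for {\it any} homomorphism $u:\mathsf M\row L^*$ extending $y:\sigma^{\perp}\row L^*$, so it does not depend on choices. For negligible $L$ put $\gamma(y)=0$.

Let $y'$ be the specialisation of $y$ along a divisorial valuation with non-negligible residue field. Compute $\omega(u)$ using the expansion (\ref{expand}) for the cone of $y'$. Each $\omega_A(u)$ is a sum of symbols of units, with reduction $\omega_A(y')$, and this is zero for $A\neq\emptyset$. So $\gamma(y)$ is unramified and specialises to $\gamma(y')$. The same holds trivially for a negligible residue field. Pull-backs of unramified elements are computed by specialisations and field extensions. Thus the $\gamma(y)$ form a family as in Lemma \ref{natural}, and $\omega(g)=\gamma_W=0$.

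\smallskip\noindent
\underline{Case $0<i<n$}: We now have $(T_n)$. Let $\gamma\in H^i(W,R_n)$. The space $W$ is the inverse limit of its finite $T_0$-quotients. Every sheaf of $\ff$-vector spaces on it is a filtered colimit of pull-backs of finite sheaves on such quotients, and cohomology commutes with these limits. So there are a finite quotient $\rho:W\row\Pi$, a sheaf $\mathcal F$ on $\Pi$ with finite stalks, a map $\varepsilon:\rho^{-1}\mathcal F\row R_n$, and a class $\gamma_0\in H^i(\Pi,\mathcal F)$ which induces $\gamma$.

Let $\Pi_x$ be the smallest open neighbourhood of $x\in\Pi$. For each $f\in\mathcal F(\Pi_x)$, cover $\rho^{-1}(\Pi_x)$ by finitely many open sets $W_{f,a}$, on which $\varepsilon(f)$ is a sum $\omega_{f,a}(g)$ of symbols of units. Finitely many functions $g_j$ occur. After a blow-up, their divisors and the complements of all these open sets are supported on unions of components of one simple normal crossing divisor, each complement being such a union. Apply Lemma \ref{toric}. To the open set $W\setminus\bigcup_{l\in A}D_l$ attach $U\setminus\bigcup_{l\in A}Y_l$. By (2), this preserves all inclusions between unions and intersections. So $\rho$ induces a continuous map $U\row\Pi$, and our coverings induce coverings by open sets $U_{f,a}\subset U$. By (1), $\omega_{f,a}(\chi)$ is a sum of symbols of units on $U_{f,a}$.

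Let $V\row Y$ be smooth and bounded, and let $V^{\circ}$ be the preimage of $U$. The formulas $\omega_{f,a}(\chi)$ define a map from the pull-back of $\mathcal F$ to $R_n$ on $V^{\circ}$. Indeed, gluing, additivity and compatibility with restrictions can be checked at generic points. Each of them asserts the vanishing of a sum $\eta$ of forms $\omega_{f,a}$, all defined at that point, for which $\eta(g)=0$ on $W$. This vanishing follows from (3) and Lemma \ref{null}. Hence $\gamma_0$ gives classes $\gamma_V\in H^i(V^{\circ},R_n)=H^i(V,R_n)$, compatible with pull-backs, with $\gamma_W=\gamma$. By Lemma \ref{natural}, $\gamma=0$.
\end{proof}

\subsection{Closed subsets of the spectrum}

\begin{prop}
\label{Koszul}
Let $J$ be a stable relation.
\begin{itemize}
\item[$(1)$] For every $J$-admissible $\alpha$, the object $t_J(\tM)$ lies in no prime of $K^b(\cC_J)$.
\item[$(2)$] For $M,N\in\cT$, we have $t_J(N)\in\la t_J(M)\ra$ if and only if $N\otimes\tM\in\la M\ra$ for some $J$-admissible $\alpha$.
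\item[$(3)$] Every $f\in J$ satisfies $f\otimes\tM=0$, for some $J$-admissible $\alpha$ and some $Y$.
\end{itemize}
\end{prop}

\begin{proof}
(1) The functor from $K^b(\cC_J)$ to the corresponding category for $(\Omega,\hJ)$ is fully faithful. Hence it is surjective on spectra \cite[Theorem 1.3]{Bal2}. Over $\Omega$, the motive of $Q_{\alpha}$ is zero modulo $\hJ$. So $t_{\hJ}(\wt{M}_{\alpha})$ is the direct sum of two shifted Tate motives and lies in no prime. Finally, $\wt{M}_{\alpha}\in\la(\tM)_{\Omega}\ra$ by (V3), applied to the tautological $\Omega$-point of $Y$.

(2) The ``if'' part follows from (1). For the converse, view $R$ as a quotient of the unit in the heart of the homotopy $t$-structure on $\op{DM}(\Omega;\ff)$ \cite{Deg}. It is therefore an $E_{\infty}$-algebra. Let $A$ be its direct image in $\op{DM}(k;\ff)$. For smooth projective $W/k$,
$$
\op{Hom}(M(W),A(n)[m])=H^{m-n}(W_{\Omega},R_n).
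$$
By Theorem \ref{vanishing}, this is $\Ch^n(W)/J$ for $m=2n$, and zero otherwise. So the mapping spectra between free $A$-modules on Chow motives are discrete, and these modules form the category $\cC/J$. By \cite{So,Ao}, the thick subcategory they generate is tensor equivalent to $K^b(\cC_J)$, and
$$
t_J\cong A\otimes-.
$$

Let $\Theta$ be the idempotent algebra in $\op{DM}(k;\ff)$ whose compact annihilator is $\la M\ra$ \cite{BF}. Our assumption gives $A\otimes\Theta\otimes N=0$. Since $R$ is an algebra over $A_{\Omega}$, the ring $R\otimes(\Theta\otimes N\otimes N^{\vee})_{\Omega}$ is zero. By compactness of the unit, the same holds with $R$ replaced by some $R_{\alpha}$. By (V1), $\wt{M}_{\alpha}\otimes(\Theta\otimes N)_{\Omega}=0$. As $\wt{M}_{\alpha}\otimes N$ is dualisable, this is again the vanishing of the unit of a ring. By continuity \cite{CD}, it holds already over an open subset $Y$ of an affine space. The projection formula gives $\tM\otimes\Theta\otimes N=0$, as required.

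(3) We may regard $f$ as a map $T\row N$. By Theorem \ref{moving} and Proposition \ref{symbols}, $f_{\Omega}$ factors through $M(Q_{\alpha})\otimes N$, for some admissible $\alpha$. So $f_{\Omega}\otimes\wt{M}_{\alpha}=0$. Spread this out over $Y$ and apply $\pi_{\#}$.
\end{proof}

\begin{thm}
\label{closed-set}
For every stable relation $J$, the set $Z_J$ is closed, and
$$
Z_J=\bigcap_{\alpha\ J\text{-admissible}}\op{supp}(\tM).
$$
\end{thm}

\begin{proof}
The inclusion $\subset$ is Proposition \ref{Koszul}(1). Let $\fa$ lie in the intersection. By Proposition \ref{Koszul}(2), the ideal generated by $t_J(\fa)$ does not meet the multiplicative class $t_J(\cT\setminus\fa)$. A prime containing the former and avoiding the latter has preimage $\fa$.
\end{proof}

\section{Closed points}
\label{four}

\subsection{The relation of a closed point}

We first show that stability is automatic for the relations we need.

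\begin{lem}
\label{Steenrod}
$(1)$ If a relation $J$ is not stable, there is a tensor ideal $J'\supsetneq J$ whose image in each endomorphism ring of $\cC/J$ is nilpotent.

$(2)$ A relation generated by a stable relation $J_0$ and by morphisms which are idempotent modulo $J_0$ is stable.
\end{lem}

\begin{proof}
Suppose $J$ is not stable, and let $r$ be minimal with $\Sq^rJ\not\subset J$. By the Cartan and Riemann--Roch formulas, $\Sq^r:J\row\Ch/J$ commutes with correspondences. So $J'=J+\Sq^rJ$ is a tensor ideal. The same formulas show that, for $f_1,\ldots,f_m\in J(X\times X)$, the class $\Sq^j(f_1\circ\ldots\circ f_m)$ lies in $J$ for $j<mr$, while
$$
\Sq^{mr}(f_1\circ\ldots\circ f_m)\equiv\Sq^r(f_1)\circ\ldots\circ\Sq^r(f_m)\pmod J.
$$
If the $\Sq^r(f_i)$ have codimension $\dim X$, then $f_1\circ\ldots\circ f_m$ has codimension $\dim X-mr$, and so vanishes for $m>\dim X$. This proves (1).

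In (2), a generator $\pi$ is congruent to $\pi\circ\pi$ modulo $J_0$, so $\Sq^r(\pi)\in J$, since $r<2r$. Thus $\Sq^r:J\row\Ch/J$ vanishes on generators, which is a contradiction.
\end{proof}

For a closed point $\fb$, put
$$
J_{\fb}=\{f\text{ in }\cC\ |\ f\otimes M=0\text{ for some }M\in\cT\setminus\fb\}.
$$
A relation $J$ is {\it prime} if $f\otimes g\in J$ implies that $f\in J$ or $g\in J$. We say that $J$ {\it kills} a motive if it contains its identity map.

\begin{prop}
\label{J-of-b}
Let $\fb$ be any closed point and $J=J_{\fb}$.
\begin{itemize}
\item[$(1)$] $J$ is the largest relation such that $t_J(M)\neq 0$ for all $M\notin\fb$.
\item[$(2)$] $J$ is prime and stable, $\fb\in Z_J$, and the Chow motives killed by $J$ are those lying in $\fb$.
\item[$(3)$] If $f\otimes t_J(M_0)=0$ for some $M_0\notin\fb$, then $f\in J$.
\end{itemize}
\end{prop}

\begin{proof}
The zero relation has the property in (1). By Zorn's lemma, any relation with this property lies in a maximal one. Let $J$ now denote any maximal one. We prove (2) and (3) for it, and then show that $J=J_{\fb}$.

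For $f\notin J$, maximality gives $M\notin\fb$ such that the identity of $t_J(M)$ is homotopic to a chain map $y$ with components in $\la f\ra$. Suppose that $f\otimes t_J(M_0)=0$. Then $y\otimes t_J(M_0)$ vanishes on the graded pieces of the stupid filtration of the first factor. So it is nilpotent, and $t_J(M\otimes M_0)=0$. This forces $M_0\in\fb$, and (3) follows. If also $f'\notin J$, with corresponding $M',y'$, then $y\otimes y'\neq 0$ because $t_J(M\otimes M')\neq 0$. So $f\otimes f'\notin J$, and $J$ is prime.

A complex which is contractible modulo the ideal $J'$ of Lemma \ref{Steenrod} is contractible modulo $J$. Hence $J$ is stable. Let $\alpha$ be $J$-admissible. If $\tM\in\fb$, it is annihilated by some $M\notin\fb$, and then $t_J(M)=0$ by Proposition \ref{Koszul}(2). This is impossible, so $\fb\in Z_J$. Now Proposition \ref{Koszul}(3) gives $J\subset J_{\fb}$, and (3) gives $J_{\fb}\subset J$. Finally, $J_{\fb}$ kills exactly the Chow motives in $\fb$, by (\ref{perp}).
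\end{proof}

\subsection{Schur-finite points}

\begin{defi}
A relation $J$ is {\it saturated} if it is prime and every strictly larger tensor ideal kills some Chow motive not killed by $J$.

A point $\fa$ is {\it Schur-finite} if, for every Chow motive $N$, there are $n$ and a non-zero idempotent $e\in\ff[S_n]$ with $eN^{\otimes n}\in\fa$. A relation is {\it Schur-finite} if, for every $N$, it kills such a motive $eN^{\otimes n}$.
\end{defi}

\begin{rem}
\label{staircase}
The partition $(m,m-1,\ldots,1)$ of $n=m(m+1)/2$ is a $2$-core. So its central idempotent lies in $\zz_{(2)}[S_n]$ and has a non-zero reduction $e_m\in\ff[S_n]$. By Schur--Weyl duality, $e_m(\ff^r)^{\otimes n}=0$ exactly when $r<m$. Hence, for any Chow motive $N$ and large $m$, the motive $e_mN^{\otimes n}$ is a {\it phantom}: its \'etale cohomology over $\bar k$ with $\ff$-coefficients is zero. Thus every point outside the supports of phantom Chow motives is Schur-finite. So is the kernel of any tensor-exact functor to the bounded derived category of finite-dimensional vector spaces over a field.
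\end{rem}

Part (1) of the next lemma is a form of Cramer's rule. It will provide splitting objects, as used by Coulembier in the construction of abelian envelopes \cite{Co}.

\begin{lem}
\label{Cramer}
Let $J$ be prime and Schur-finite. The following holds in $\cC/J$.
\begin{itemize}
\item[$(1)$] For any $g:N\row N'$ there are a non-zero $u:T\row X$ and a map $h:N'\row X\otimes N$ with $u\otimes g=(1_X\otimes g)\circ h\circ g$.
\item[$(2)$] Let $\varphi\in\op{End}(N)$ be a zero divisor, that is, $\psi\varphi=0$ or $\varphi\psi=0$ for some morphism $\psi\neq 0$. Then $\la 1-\varphi\ra$ contains the identity of a non-zero object.
\end{itemize}
\end{lem}

\begin{proof}
For $a\in\ff[S_n]$, let $a_0\in\ff[S_{n-1}]$ be its part supported on permutations fixing $n$.

(1) Take the least $n$ such that $a\circ g^{\otimes n}=0$ for some $a\neq 0$. Multiplying $a$ by a permutation, we may assume that $a_0\neq 0$. By minimality $a_0\circ g^{\otimes(n-1)}\neq 0$. Regard it as a map $u:T\row X=(N^{\vee}\otimes N')^{\otimes(n-1)}$, and regard each $\sigma\circ g^{\otimes n}$ as a map $N\row X\otimes N'$. The terms of $a$ fixing $n$ contribute $u\otimes g$. For a permutation moving $n$, the last input and the last output belong to different copies of $g$. So its contribution has the form $(1_X\otimes g)\circ h_{\sigma}\circ g$.

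(2) By duality we may assume that $\psi\varphi=0$. Take the least $n$ such that a non-zero idempotent $e\in\ff[S_n]$ acts by zero on $N^{\otimes n}$. For $a$ in the two-sided ideal generated by $e$,
$$
0=(1^{\otimes(n-1)}\otimes\psi)\circ a\circ(\varphi^{\otimes(n-1)}\otimes 1)=(a_0\circ\varphi^{\otimes(n-1)})\otimes\psi.
$$
Since $J$ is prime, $a_0\circ\varphi^{\otimes(n-1)}=0$. These elements $a_0$ form a two-sided ideal of $\ff[S_{n-1}]$. It contains all matrix entries of $e$ acting on the free right $\ff[S_{n-1}]$-module $\ff[S_n]$. So it is not nilpotent, and contains a non-zero idempotent $e'$. By minimality, $e'N^{\otimes(n-1)}\neq 0$. The identity of this object is $e'=e'\circ(1-\varphi^{\otimes(n-1)})\in\la 1-\varphi\ra$.
\end{proof}

\begin{thm}
\label{classification}
The assignment $\fb\mapsto J_{\fb}$ is a bijection from the Schur-finite closed points of $\Spc(\cT)$ to the Schur-finite saturated relations. Its inverse sends $J$ to
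$$
\fb_J=\{M\in\cT\ |\ t_J(M\otimes S)=0\text{ for some Chow motive $S$ not killed by }J\}.
$$
Moreover, $\fb_J$ is the only point of $Z_J$ all of whose Chow motives are killed by $J$.
\end{thm}

\begin{proof}
Let $J$ be saturated and Schur-finite, and let $g$ be a morphism of $\cC/J$. Choose $u$ as in Lemma \ref{Cramer}(1). By saturation, $\la u\ra$ contains the identity of some $S\neq 0$, so the coevaluation $T\row S\otimes S^{\vee}$ factors through $u$. By adjunction,
$$
1_S\otimes g=(1_S\otimes g)\circ h'\circ(1_S\otimes g)
$$
for some $h'$. Apply this to all the differentials of $t_J(M)$, and let $S$ be the tensor product of the resulting objects. It is non-zero, as $J$ is prime. Then $t_J(M\otimes S)$ is a direct sum of shifts of objects of $\cC_J$. If $M\notin\fb_J$, one of these is non-zero. Applying saturation to its projector, we find that $\la t_J(M)\ra$ contains a Chow motive not killed by $J$.

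The Chow motives not killed by $J$ form a multiplicative class, so some prime of $K^b(\cC_J)$ avoids them. The preimage of any such prime contains $\fb_J$ by definition, and is contained in $\fb_J$ by the previous paragraph. This proves that $\fb_J$ is prime, and also the last assertion. By Lemma \ref{Steenrod}(1), a saturated relation is stable. So $Z_J$ is closed, by Theorem \ref{closed-set}. Any specialisation of $\fb_J$ thus lies in $Z_J$ and contains only Chow motives killed by $J$. Hence it equals $\fb_J$. So $\fb_J$ is closed, and it is clearly Schur-finite. Saturation and Proposition \ref{J-of-b}(1) give $J_{\fb_J}=J$.

Conversely, let $\fb$ be closed and Schur-finite, and put $J=J_{\fb}$. This relation is prime and Schur-finite. We show that it is saturated. Let $f\notin J$. By Proposition \ref{J-of-b}(1), there are $M\notin\fb$ and a null-homotopic chain endomorphism $\varphi$ of $t_J(M)$ with $1-\varphi\in\la f\ra$. Regard $\varphi$ as an endomorphism of the sum $N$ of the terms. If it is a zero divisor, Lemma \ref{Cramer}(2) gives what we need.

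Suppose it is not. Lemma \ref{Cramer}(1) gives $u\otimes\varphi=(1_X\otimes\varphi)h\varphi$, with $u\neq 0$. By adjunction $1_X\otimes\varphi$ can be cancelled, so $h\varphi=u\otimes 1_N$. Both $\varphi$ and $u\otimes 1_N$ are chain maps, and $\varphi$ can be cancelled, so $h$ is a chain map too. Then $u\otimes t_J(M)=h\varphi$ is null-homotopic, contradicting Proposition \ref{J-of-b}(3). Hence $J$ is saturated. By Proposition \ref{J-of-b}(2) and the last assertion of the theorem, $\fb=\fb_J$.
\end{proof}

Let $\op{hom}$ be the kernel of the cycle map to $H^*_{\acute et}(W_{\bar k},\ff)$. This relation is stable, since the cycle map commutes with Steenrod operations. So $Z_{\op{hom}}$ is closed. A {\it prime ideal of objects} of $\cC_{\op{hom}}$ is a proper class closed under sums, summands and tensor multiples, whose complement is closed under tensor products.

\begin{cor}
\label{homological}
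The closed points of $\Spc(\cT)$ lying in $Z_{\op{hom}}$ correspond bijectively to the prime ideals of objects of $\cC_{\op{hom}}$. A point $\fb$ corresponds to the class of objects killed by $J_{\fb}$.
\end{cor}

\begin{proof}
By Proposition \ref{J-of-b}, a closed $\fb$ lies in $Z_{\op{hom}}$ exactly when $J_{\fb}\supset\op{hom}$. Such relations are Schur-finite, by Remark \ref{staircase}. So we must classify the saturated relations containing $\op{hom}$.

The category $\cC_{\op{hom}}$ has finite $\op{Hom}$ groups, so its indecomposable objects have local endomorphism rings. Given a prime $\fp$, let $J(\fp)$ be the sum of all its tensor ideals which kill no object outside $\fp$ (cf.\ \cite{CEO}). Then $J(\fp)$ kills exactly $\fp$. Modulo $J(\fp)$, every non-zero morphism generates the projector $\pi$ of an object outside $\fp$. So $J(\fp)$ is prime. It is saturated by Lemma \ref{Cramer}(2), applied to $\varphi=1-\pi$. Conversely, the objects killed by a saturated $J\supset\op{hom}$ form a prime $\fp$. Then $J\subset J(\fp)$, and saturation forces equality.
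\end{proof}

\begin{exa}
$(1)$ Let $J$ consist of the cycles which are numerically trivial over an extension $F/k$. It is prime and contains $\op{hom}$. If $f\notin J$, it pairs to $1$ with a cycle over some $k(P)\subset F$, with $P$ smooth projective. Then $[P]\in\la f\ra$, so $\la f\ra$ kills $M(P)$, while $J$ does not. Thus $J$ is saturated. By \cite{V2}, $\fa_F$ is the kernel of the weight complex functor to numerical motives over $F$. Hence $\fb_J=\fa_F$, and we recover the theorem of \cite{V4} that all isotropic points are closed.

$(2)$ The zero ideal of $\cC_{\op{hom}}$ is prime, by the K\"unneth formula. It gives a closed point lying in the support of every Chow motive with non-zero cohomology, including the numerically trivial ones.
\end{exa}

\section{The invariants $\cG$ and $\cH$}
\label{five}

\begin{thm}
\label{boundary}
A Schur-finite point of $\Spc(\cT)$ is closed if and only if it is of a boundary type. If it is closed, no other point of $\Spc(\cT)$ has the same invariants $\cG$ and $\cH$.
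\end{thm}

\begin{proof}
Every closed point is of a boundary type, by (\ref{perp}).

Let $\fa$ be any point of a boundary type, and $\fb$ a closed point with $\cH(\fb)=\cH(\fa)$. We claim that every Chow motive $N\in\fa$ lies in $\fb$. The relation $J=\la 1_N\ra$ is stable, by Lemma \ref{Steenrod}(2). Since $t_J(N)=0$, Proposition \ref{Koszul}(2) gives a $J$-admissible $\alpha$ with $N\otimes\tM=0$. If $M\in\tM^{\perp}$, then $t_J(M)=0$ by the same proposition. The ideal $\la N\ra$ is generated, as a thick subcategory, by Chow motives. So $\cT/\la N\ra$ inherits a bounded weight structure \cite[Proposition 8.1.1]{Bo}, and the image of $M$ has contractible weight complex. Hence $M\in\la N\ra\subset\fa$. This shows that $\alpha\in\cG(\fa)$. Then $\alpha\notin\cH(\fa)=\cH(\fb)$, and so $N\in\fb$.

If $\fb$ is Schur-finite, it follows that $\fa=\fb$. Indeed, $\fa\in Z_{J_{\fb}}$ by Theorem \ref{closed-set}, since $\cH(\fa)=\cH(\fb)$. All Chow motives in $\fa$ are killed by $J_{\fb}$, and Theorem \ref{classification} applies. This proves the second assertion.

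Finally, let $\fa$ be Schur-finite and of a boundary type, and choose a closed $\fb\subset\fa$. The sets $\cG(\fb)\subset\cG(\fa)$ and $\cH(\fb)\subset\cH(\fa)$ together contain all symbols, while $\cG(\fa)$ and $\cH(\fa)$ are disjoint. So $\cH(\fb)=\cH(\fa)$. By the claim, $\fb$ is Schur-finite. Hence $\fa=\fb$.
\end{proof}

For points which are not closed, the invariants lose information.

\begin{thm}
\label{no-separation}
Over every field $k$ of characteristic zero, there are distinct points $\fa_1,\fa_2\in\Spc(\cT)$ with $\cG(\fa_1)=\cG(\fa_2)$ and $\cH(\fa_1)=\cH(\fa_2)$.
\end{thm}

\begin{proof}
Put $\omega_1(X)=(H_*^{\acute et}(X_{\bar k},\zz_2)/\text{torsion})\otimes\ff$. By the K\"unneth formula and Poincar\'e duality, this is a tensor functor from correspondences, not necessarily homogeneous, to ungraded vector spaces. For $z\in\Ch(X\times X')$, put
$$
\theta(z)=\Sq(z)\cdot c(T_{X'})^{-1}.
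$$
By Riemann--Roch, $\theta$ respects composition and external products, and fixes the graphs of morphisms $X\row X'$. Let $\omega_2=\omega_1\circ\theta$. Applying $\omega_i$ to weight complexes, we get tensor-exact functors $\cT\row D^b(\ff)$. Their kernels $\fa_i$ are prime.

\smallskip\noindent
\underline{Equality of $\cH$}: Extend $\omega_i$ to $\op{DM}(k;\ff)$ by colimits. By (V2), the dual of $\tM$ is, up to twist and shift, the cone of a map $P(a)[b]\row P$ with $b>2a$. This includes the case $\alpha=1$. Here $P$ is $\pi_*\wt{\mathcal X}$, which up to twist and shift is
$$
\op{Cone}\big(\op{colim}M^c(\check C_{\bullet})\row M^c(Y)\big),
$$
for the \v{C}ech nerve $\check C_{\bullet}$ of the Pfister fibration. Compactify the fibration and take smooth projective hyperenvelopes, as in \cite{GS}. By cdh-descent, $\omega_i(P)$ is computed by a homologically bounded below complex of smooth projective varieties, whose differentials are sums of morphisms. So $\omega_1(P)\cong\omega_2(P)$. A non-zero bounded below complex is not isomorphic to its shift by $b-2a$. Hence $\tM\in\fa_i$ if and only if $\omega_i(P)=0$, and this does not depend on $i$.

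\smallskip\noindent
\underline{Equality of $\cG$}: Both $\omega_i$ factor through $\cC_{\op{hom}}$. For a projector $\pi$, the idempotent $\omega_2(\pi)$ is triangular with respect to the homological degree, with diagonal part $\omega_1(\pi)$. So they have the same rank, and $\omega_1,\omega_2$ kill the same prime ideal of objects $\fp$. Let $J_0$ be generated by $\op{hom}$ and the projectors of objects of $\fp$. It is stable by Lemma \ref{Steenrod}(2), and $\fa_i\in Z_{J_0}$.

Let $\fb\subset\fa_i$ be closed. Then $\fb\in Z_{J_0}$, so it corresponds under Corollary \ref{homological} to a prime containing $\fp$. Hence $J_{\fb}\supset J(\fp)$. If this inclusion were strict, $\fb$ would contain a Chow motive outside $\fp$, and so outside $\fa_i$. Thus $\fb_{J(\fp)}$ is the only closed specialisation of either point. By (\ref{perp}), $\cG(\fa_1)=\cG(\fa_2)$.

\smallskip\noindent
\underline{The points are distinct}: We first find $z:T(3)[6]\row M(W)$ with $\omega_1(z)=0$ and $\omega_2(z)\neq 0$. It suffices to do this over $\overline{\mathbb Q}\subset\mathbb C$, as a model over a number field can be regarded as a $\mathbb Q$-variety and extended to $k$.

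Let $V=\pp^2\times\pp^1$, with hyperplane classes $a,b$. The bundle $\mathcal O(a)\oplus\mathcal O(b)\oplus\mathcal O(-a-b)$ defines a torsor under $\op{SL}_3\subset G_2$. A generator $y$ of $H^4(BG_2,\zz)$ restricts to $\pm c_2$ on $B\!\op{SL}_3$. So
$$
\int_Vc_1(T_V)\,y=\pm\int_V(3a+2b)(a^2+ab+b^2)=\pm 5.
$$

We use the projective approximations of $BG_2$ from \cite{Ek} and \cite[Section 4]{PY}. For a suitable representation $\mathbb V$, the quotient $\pp(\mathbb V)/\!/G_2$ contains a smooth open subset $X$, over which the action is free. Its complement, and the complement of its preimage in $\pp(\mathbb V)$, have arbitrarily large codimension, and $X\row BG_2\times B\mathbb G_m$ is highly connected. A general section of the bundle on $V$ associated with $\mathbb V$, twisted by a sufficiently ample square, gives a map $V\row X$ classifying our torsor. Embed $V$ also in $\pp^N$ by a square. Let $W\subset X\times\pp^N$ be a general $8$-dimensional complete intersection of high degree containing $V$. It avoids the boundary, so it is projective, and it is smooth by \cite{AK}. It deforms to a general complete intersection, so the Lefschetz theorem gives $H^6(W,\zz)=H^6(X\times\pp^N,\zz)$.

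The group $H^6(BG_2,\zz)$ is torsion. So, modulo torsion, $H^6(W,\zz)$ is spanned by multiples of the two divisor classes, and both are even on $V$. Thus every integral class is even on $z=[V]$, and $\omega_1(z)=0$. But $\theta(z)$ is the push-forward of $c(T_V)^{-1}$, whose component $c_1(T_V)$ pairs oddly with $y$. So $\omega_2(z)\neq 0$.

Let $m=\dim\omega_1(W)$. The total homology of $\op{Cone}(z)$ has dimension $m+1$ under $\omega_1$, and $m-1$ under $\omega_2$. By Remark \ref{staircase}, $e_m\op{Cone}(z)^{\otimes m(m+1)/2}$ lies in $\fa_2$, but not in $\fa_1$.
\end{proof}

We end with the question that remains. A positive answer would make Theorem \ref{classification} a list of all closed points, and would remove the hypothesis from Theorem \ref{boundary}.

\begin{que}
Is every point of $\Spc(\op{DM}_{gm}(k;\ff))$ Schur-finite?
\end{que}

\end{document}
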